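\documentclass{jetpl}
\twocolumn

\title{NMR line shape of spin glass states of $^3$He-A in aerogel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Linear transverse NMR of $^3$He-A in anisotropic aerogel is studied for an arbitrary equilibrium texture of the spin vector $\hat{\bf d}$, with any length scale and any network of pinned vortices. When the orbital glass can be replaced by its average, the dissipationless spectrum consists of exactly two lines, whose positions do not depend on the texture. The known frequency shift of the spin glass state is the centre of this doublet. With spin diffusion the line has exactly the two-site exchange form, with a complex exchange rate confined to a disc fixed by two averages of the static texture. This gives conditions for the doublet to be resolved or merged, and yields the anisotropy of the orbital glass without knowledge of the spin texture. The error due to the finite length scale of the orbital glass is bounded.}

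\begin{document}
\maketitle

\section{Introduction}

Aerogel acts on superfluid $^3$He as a quenched random anisotropy. In the A-like phase it destroys the long-range order of the orbital vector $\hat{\bf l}$ by the Larkin-Imry-Ma (LIM) mechanism \cite{Volovik2008}. Dmitriev {\it et al.} \cite{Dm} showed that this orbital glass (OG) can be combined with a uniform spin vector $\hat{\bf d}$ (the OG-SN state) or with a disordered one (the OG-SG state). By averaging the dipole energy over space they assigned one NMR frequency to each state, and so measured the anisotropy $q$ of the orbital glass. For the OG-SG state at small tipping angles they obtained
\begin{equation}
\Delta\omega/\Delta\omega_0=q\left(\tfrac32\sin^2\mu-1\right).
\label{old}
\end{equation}
Here $\mu$ is the angle between the field and the anisotropy axis $\hat{\bf z}$, and $\Delta\omega_0=\Omega_A^2/2\omega_L$, where $\Omega_A$ and $\omega_L$ are the Leggett and Larmor frequencies. A small deviation from \eqref{old} at $\mu=0$ was tentatively ascribed to the gradient energy of $\hat{\bf d}$.

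The averaging method was later extended to polar distortion and biaxial anisotropy \cite{Askh}. It does not give the shape of the line, or tell when a single line should be expected. Spin glasses with satellite lines have since been observed and interpreted qualitatively \cite{Vol2019}. Spectra have been calculated for special textures: planar solitons, with spin diffusion included numerically \cite{HT}, a pair of half-quantum vortices \cite{HM}, and regular arrays of solitons and vortices \cite{Autti,Zav}. Zavjalov \cite{Zav} found numerically that periodic arrays of planar solitons have the same satellite frequency as a single soliton, but reported a different frequency for solitons of finite length. We know of no solution for a general texture.

Here we treat all equilibrium textures of $\hat{\bf d}$ at once. The main results are the doublet \eqref{doublet}, the line shape with spin diffusion \eqref{G}--\eqref{disc}, and the error bound \eqref{error} for a finite LIM length.

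\section{Theory}

We consider a high field, $\omega_L\gg\Omega_A$, along the unit vector $\hat{\bf h}$, and a static field $\hat{\bf l}({\bf r})$. In a right-handed frame $(\hat{\bf i},\hat{\bf j},\hat{\bf h})$ we write
\begin{equation}
\hat{\bf d}=\hat{\bf i}\cos\Phi+\hat{\bf j}\sin\Phi,\qquad w=e^{2i\Phi}.
\end{equation}
The angle $\Phi$ may wind by $\pi$ around half-quantum vortices and by $2\pi$ around spin vortices, but $w$ and $\nabla\Phi$ are single valued.

The vortices are pinned, and we cut thin tubes containing their cores out of the cell. No spin current flows into the cores or the walls, as is natural for objects invariant under spin rotations. The remaining region is bounded and connected, and $\nabla\Phi$ is bounded in it. Angle brackets denote the average over this region, $\langle u|v\rangle=\langle u^*v\rangle$, and $\|u\|^2=\langle u|u\rangle$.

In units of $\chi\Omega_A^2/\gamma^2$ the energy density is
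\begin{equation}
F=\tfrac12K_{jk}\,\partial_j\hat{\bf d}\cdot\partial_k\hat{\bf d}-\tfrac12(\hat{\bf l}\cdot\hat{\bf d})^2 .
\end{equation}
The symmetric positive tensor $K$ is of order $\xi_D^2$, where $\xi_D$ is the dipole length, and it may depend on ${\bf r}$. The orbital texture enters the dipole energy through
\begin{equation}
M=\tfrac12(1-3l_h^2),\qquad B=\tfrac12(l_i-il_j)^2,
\end{equation}
where $l_i,l_j,l_h$ are the components in our frame. Indeed,
\begin{equation}
U\equiv(\hat{\bf l}\cdot\hat{\bf d})^2-l_h^2=M+{\rm Re}(Bw).
\end{equation}
Up to a constant, $\langle F\rangle=\frac12\langle\nabla\Phi\cdot K\nabla\Phi-{\rm Re}(Bw)\rangle$. The texture is therefore in equilibrium if
\begin{equation}
\langle\nabla\varphi\cdot K\nabla\Phi\rangle=-\langle\varphi\,{\rm Im}(Bw)\rangle
\label{eq}
\end{equation}
for every single-valued $\varphi$, which by linearity may be complex. Taking $\varphi=1$ shows that
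\begin{equation}
C=\langle Bw\rangle
\label{C}
\end{equation}
is real. The second derivative of $\langle F\rangle$ under a uniform rotation of $\Phi$ is $2C$. Thus $C\ge0$ in every stable or metastable texture.

We put $m=\langle M\rangle$ and $b=\langle B\rangle$, and choose $\hat{\bf i}$ so that $b\ge0$. For the uniaxial glass of \cite{Dm}, with $\langle l_z^2\rangle=(1+2q)/3$,
\begin{equation}
m=q\left(\tfrac32\sin^2\mu-1\right),\qquad b=\tfrac12|q|\sin^2\mu .
\label{mb}
\end{equation}

The dynamics of $\boldsymbol\sigma=\gamma^2{\bf S}/\chi$ and $\hat{\bf d}$ follows from the Leggett equations \cite{VW} with spin diffusion:
\begin{align}
\dot{\boldsymbol\sigma}&=\omega_L\boldsymbol\sigma\times\hat{\bf h}-\Omega_A^2\,\hat{\bf d}\times\frac{\delta F}{\delta\hat{\bf d}}+\partial_jD_{jk}\partial_k\boldsymbol\sigma,\nonumber\\
\dot{\hat{\bf d}}&=\hat{\bf d}\times(\omega_L\hat{\bf h}-\boldsymbol\sigma).
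\end{align}
The tensor $D$ is symmetric and may depend on ${\bf r}$. Unless we set $D=0$, its eigenvalues are at least $D_0>0$. Other relaxation mechanisms and field inhomogeneity are omitted.

Let $\psi$ be the deviation of $\hat{\bf d}$ along $\hat{\bf h}$, and let $\sigma_d,\sigma_n$ be the deviations of $\boldsymbol\sigma$ along $\hat{\bf d}$ and $\hat{\bf h}\times\hat{\bf d}$. The coupling to the longitudinal mode gives corrections of relative order $\Omega_A^2/\omega_L^2$, and we drop it. For $D=0$, linearization gives
\begin{gather}
\dot\psi=-\sigma_n,\qquad\dot\sigma_d=\omega_L\sigma_n,\nonumber\\
\dot\sigma_n=-\omega_L\sigma_d+\Omega_A^2\hat H\psi,\\
\hat H=-\nabla\cdot K\nabla-\nabla\Phi\cdot K\nabla\Phi+U.\nonumber
\end{gather}
Hence $\omega^2=\omega_L^2+\Omega_A^2\hat H$, which is the usual spin wave equation.

The transverse magnetization is proportional to $s=(\sigma_d+i\sigma_n)e^{i\Phi}$, and the resonant part of $\psi$ is $-se^{-i\Phi}/2\omega_L$. We restore diffusion and keep the resonant terms, assuming that the gradient and diffusion frequencies are small compared with $\omega_L$. In the Larmor frame, with time in units of $1/\Delta\omega_0$,
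\begin{equation}
i\,\partial_ts=({\cal H}-i{\cal D})s,\qquad{\cal H}=e^{i\Phi}\hat He^{-i\Phi}.
\label{dyn}
\end{equation}
The Hermitian operators ${\cal H}$ and ${\cal D}$, together with the boundary conditions, are specified by the forms
\begin{align}
{\cal H}(u,s)=\langle&\nabla u^*\cdot K\nabla s+Uu^*s\nonumber\\
&+i\nabla\Phi\cdot K(u^*\nabla s-s\nabla u^*)\rangle,\label{forms}\\
{\cal D}(u,s)=\langle&\nabla u^*\cdot D\nabla s\rangle/\Delta\omega_0.\nonumber
\end{align}
All results below are consequences of \eqref{eq} and \eqref{dyn}.

A uniform RF field excites $s=1$, and the coil detects $\langle s\rangle$. The free induction signal is $f(t)=\langle s(t)\rangle$ with $s(0)=1$. Its spectrum is the normalized absorption line $I(x)$, where $x=\Delta\omega/\Delta\omega_0$:
\begin{equation}
I=-\frac1\pi{\rm Im}\,G,\qquad G=\langle1|(x-{\cal H}+i{\cal D})^{-1}|1\rangle.
\end{equation}

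\section{NMR spectrum}

We first apply ${\cal H}$ to the functions $1$ and $w$. Since $\nabla w=2iw\nabla\Phi$, Eq.~\eqref{forms} gives
\begin{align*}
{\cal H}(u,1)&=\langle Uu^*-i\nabla u^*\cdot K\nabla\Phi\rangle,\\
{\cal H}(u,w)&=\langle Uu^*w+i\nabla(u^*w)\cdot K\nabla\Phi\rangle.
\end{align*}
Use \eqref{eq} with $\varphi=u^*$ in the first line and with $\varphi=u^*w$ in the second. The right-hand sides become $\langle u^*(M+Bw)\rangle$ and $\langle u^*w(M+B^*w^*)\rangle$. As $u$ is arbitrary and $|w|=1$,
\begin{equation}
{\cal H}1=M+Bw,\qquad{\cal H}w=Mw+B^*.
\label{key}
\end{equation}
The stiffness $K$ has dropped out. These identities hold for every $\hat{\bf l}({\bf r})$ and every equilibrium $\hat{\bf d}({\bf r})$.

In the next two subsections we assume, as in \cite{Dm}, that the LIM length is short, and we replace $M$ and $B$ by $m$ and $b$. The third subsection bounds the resulting error. The scale of the spin texture is unrestricted.

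\subsection{Spin glass without spin diffusion}

With constant coefficients, \eqref{key} gives
\[
{\cal H}(1\pm w)=(m\pm b)(1\pm w).
\]
In other words, the components $\cos\Phi$ and $\sin\Phi$ of $\hat{\bf d}$ are exact eigenfunctions of $\hat H$. This generalizes the familiar bound state of a planar soliton \cite{VW}. The uniform state is the sum of $(1+w)/2$ and $(1-w)/2$, so no other mode is excited. With $p=\langle\cos2\Phi\rangle$, the squared norms of these parts are $(1\pm p)/2$, and
\begin{equation}
I(x)=\frac{1+p}2\,\delta(x-m-b)+\frac{1-p}2\,\delta(x-m+b).
\label{doublet}
\end{equation}
By \eqref{mb}, the lines of a uniaxial glass lie at
\begin{equation}
x=-q\cos^2\mu\qquad\hbox{and}\qquad x=-q\cos2\mu.
\label{lines}
\end{equation}
The texture affects only their weights. For $b>0$, Eq.~\eqref{C} shows that $\langle w\rangle=p$, and that $p\ge0$ in a stable state.

The OG-SN state is the case $p=1$. The OG-SG state of \cite{Dm} is the case $p=0$. There the dissipationless spectrum in a tilted field has no weight at the frequency \eqref{old}, which lies midway between two equal lines.

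For $b=0$ we have ${\cal H}1=m$ and ${\cal D}1=0$. There is then one sharp line at $x=m$, for any texture and any $D$.

The value of $p$ can be bounded. Let $\Phi_0$ minimize the gradient energy for the given vortices, with its free constant chosen so that $p_0=\langle e^{2i\Phi_0}\rangle\ge0$. Let $\kappa$ be the smallest number such that
\[
|\langle(e^{2i\Phi_0}-p_0)u\rangle|^2\le\kappa^2\langle\nabla u^*\cdot K\nabla u\rangle
\]
for all $u$. It measures the scale of the texture in units of $\xi_D$.

Consider any texture $\Phi=\Phi_0+\varphi$ whose energy is not above that of $\Phi_0$, for example the ground state with these vortices. Its gradient energy exceeds the minimum by $Q/2$, where $Q=\langle\nabla\varphi\cdot K\nabla\varphi\rangle$. Hence $Q\le b(p-p_0)$. On the other hand, the choice $u=e^{2i\varphi}$ gives $p\le p_0+2\kappa\sqrt Q$. Together,
\begin{equation}
0\le p-p_0\le4b\kappa^2\qquad(b>0).
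\end{equation}
A fine texture with $p_0\approx0$ thus gives two lines of nearly equal weight.

\subsection{Spin glass with spin diffusion}

Let $b>0$ and $|p|<1$. The function
\[
e=(w-p)/\sqrt{1-p^2}
\]
has unit norm and zero mean, so it is invisible to the coil. From \eqref{key},
\begin{equation}
{\cal H}1=x_0+ae,\qquad{\cal H}e=x_1e+a^*,
\label{plane}
\end{equation}
where
\begin{equation}
x_0=m+bp,\quad x_1=m-bp,\quad a=b\sqrt{1-p^2}.
\label{par}
\end{equation}
We allow for a complex $a$ because it will be needed in the next subsection. The derivation below uses only \eqref{plane}.

Diffusion takes the magnetization out of the plane spanned by $1$ and $e$, so all spin wave modes are now involved. Their effect can be controlled by two rates:
\begin{gather}
\Gamma_+={\cal D}(e,e)=\frac{4\langle\nabla\Phi\cdot D\nabla\Phi\rangle}{(1-p^2)\Delta\omega_0},\nonumber\\
\Gamma_-=\frac1{\langle e|{\cal D}^{-1}|e\rangle}.
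\label{rates}
\end{gather}
Here ${\cal D}$ is inverted on functions of zero mean. These rates are the arithmetic and the harmonic mean of $Dk^2/\Delta\omega_0$ over the spatial spectrum of $e$. They are determined by the static texture.

Fix a real $x$ and write ${\cal L}=x-{\cal H}+i{\cal D}$. The imaginary part of its form is ${\cal D}$, which is coercive on functions of zero mean by the Poincar\'e inequality. By the Lax-Milgram lemma there is a unique zero-mean function $u_1$ with ${\cal L}u_1=e+{\rm const}$.

Put $g=\langle e|u_1\rangle$. The scalar product of the equation with $u_1$ gives ${\rm Im}\,g=-{\cal D}(u_1,u_1)<0$, so we may define $u=u_1/g$. Then $\langle u\rangle=0$, $\langle e|u\rangle=1$, and
\begin{equation}
{\cal L}u=e/g-a^*.
\label{u}
\end{equation}
The constant here was found by averaging the equation and using \eqref{plane}. Since ${\cal L}1=x-x_0-ae$, we obtain
\[
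{\cal L}(1+agu)=x-x_0-|a|^2g.
\]
The right-hand side is a nonzero constant, and $\langle1+agu\rangle=1$. Therefore $G^{-1}=x-x_0-|a|^2g$.

Now define $\Gamma(x)={\cal D}(e,u)$. The scalar product of \eqref{u} with $e$ gives $1/g=x-x_1+i\Gamma$. The scalar product with $u$ gives ${\rm Im}(1/g)={\cal D}(u,u)$, so that ${\rm Re}\,\Gamma={\cal D}(u,u)$.

To locate $\Gamma$, introduce $u_0=\Gamma_-{\cal D}^{-1}e$. It satisfies ${\cal D}(u_0,v)=\Gamma_-\langle e|v\rangle$ for every $v$, and $\langle e|u_0\rangle=1$. Hence ${\cal D}(u_0,u_0)=\Gamma_-$, and both $e'=e-u_0$ and $u'=u-u_0$ are orthogonal to $u_0$ in the form ${\cal D}$. It follows that
\begin{align*}
\Gamma-\Gamma_-&={\cal D}(e',u'),\\
{\rm Re}\,\Gamma-\Gamma_-&={\cal D}(u',u'),\\
\Gamma_+-\Gamma_-&={\cal D}(e',e').
\end{align*}
The Cauchy-Schwarz inequality gives
\[
|\Gamma-\Gamma_-|^2\le(\Gamma_+-\Gamma_-)({\rm Re}\,\Gamma-\Gamma_-).
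\]
Completing the square, we have proved that at every real frequency
\begin{gather}
G(x)=\left[x-x_0-\frac{|a|^2}{x-x_1+i\Gamma(x)}\right]^{-1},\label{G}\\
\left|\Gamma(x)-\frac{\Gamma_++\Gamma_-}2\right|\le\frac{\Gamma_+-\Gamma_-}2.\label{disc}
\end{gather}

For constant real $\Gamma$, Eq.~\eqref{G} is the line shape of a spin that jumps between two sites with frequencies $m\pm b$ and populations $(1\pm p)/2$ \cite{GH}. The spin wave spectrum, however complicated, can only move $\Gamma$ within the disc with diameter $[\Gamma_-,\Gamma_+]$. The disc shrinks to a point when $e$ is a single diffusion mode. The bound is similar in spirit to those known for composites and for convection-enhanced diffusion \cite{Milton,AM}.

\subsection{Orbital glass with finite LIM length}

We now keep the fluctuations $\delta M=M-m$ and $\delta B=B-b$. Let $L$ be the smallest length such that
\[
|\langle\delta M\,u\rangle|\le L\langle|\nabla u|\rangle,\qquad|\langle\delta B\,u\rangle|\le L\langle|\nabla u|\rangle
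\]
for all $u$. This is the scale on which the orbital texture averages out. For example, in a region tiled by cubes over each of which $\delta M$ and $\delta B$ average to zero, the Poincar\'e inequality bounds $L$ by a multiple of the cube side.

For the spin texture we define $\ell=1/\|\nabla w\|$ and assume $|p|\le1/2$. Now $p=\langle w\rangle$ may be complex, and $p^2$ is replaced by $|p|^2$ in $e$ and in \eqref{rates}. The sign $\lesssim$ denotes an inequality up to an absolute numerical factor.

Let $P$ project onto the plane spanned by $1$ and $e$. For $u=c_1+c_2w$ in this plane, $|c_1|^2+|c_2|^2\le2\|u\|^2$. By \eqref{key}, the fluctuations add to ${\cal H}u$ the term
\[
\rho_u=c_1(\delta M+\delta B\,w)+c_2(\delta M\,w+\delta B^*).
\]
Put $N(v)=\|\nabla v\|+\|v\|/\ell$. Both $\langle|\nabla v|\rangle$ and $\langle|\nabla(v^*w)|\rangle$ are at most $N(v)$, so
\begin{equation}
|\langle v|\rho_u\rangle|\lesssim L\,N(v)\|u\|.
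\label{rho}
\end{equation}

Define ${\cal H}^\circ=P{\cal H}P+(1-P){\cal H}(1-P)$. This operator satisfies \eqref{plane} exactly, with $x_0,x_1,a$ equal to the matrix elements of ${\cal H}$. The signal $f^\circ$ that it produces in \eqref{dyn} therefore has the spectrum \eqref{G}, \eqref{disc}. Taking $u$ and $v$ equal to $1$ or $e$ in \eqref{rho}, we see that $x_0,x_1,a$ differ from $m+bp$, $m-bp$ and $b\sqrt{1-|p|^2}$ by amounts $\lesssim L/\ell$.

For $u$ in the plane, $(1-P){\cal H}u=(1-P)\rho_u$. Also $N(Pv)\lesssim\|v\|/\ell$. Thus \eqref{rho} gives, for $W={\cal H}-{\cal H}^\circ$,
\[
|\langle v|W|s\rangle|\lesssim L\,[N(v)\|s\|+\|v\|N(s)].
\]
By Duhamel's formula,
\[
f(t)-f^\circ(t)=-i\int_0^t\langle v(t-t')|W|s^\circ(t')\rangle\,dt'.
\]
Here $s^\circ$ evolves with ${\cal H}^\circ$, the function $v$ obeys $\dot v=(i{\cal H}-{\cal D})v$, and both start from $1$.

We have $\partial_t\|v\|^2=-2{\cal D}(v,v)$. Hence $\|v\|\le1$ and $\int_0^\infty\|\nabla v\|^2dt\le\Delta\omega_0/2D_0$. The same holds for $s^\circ$. The Cauchy-Schwarz inequality in time now gives
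\begin{equation}
|f(t)-f^\circ(t)|\lesssim\frac L\ell\,t+L\sqrt{\frac{\Delta\omega_0t}{D_0}}\,.
\label{error}
\end{equation}
Neither $K$ nor the size of the cell appears explicitly. The doublet develops over times $t\sim1/b$. On these times the exchange form is accurate if $L\ll b\ell$ and $L^2\ll bD_0/\Delta\omega_0$.

\section{Continuous wave NMR}

We return to the averaged orbital glass, with $b>0$ and $0\le p<1$. Writing $y=x-m$, we get from \eqref{par} and \eqref{G}
\begin{equation}
I(x)=\frac{a^2}\pi\,\frac{{\rm Re}\,\Gamma}{|y^2-b^2+i\Gamma(y-bp)|^2}.
\label{I}
\end{equation}
In particular,
\begin{equation}
I(m\pm b)=\frac{1\pm p}{\pi(1\mp p)}\,{\rm Re}\frac1\Gamma,\qquad I(x_0)=\frac{{\rm Re}\,\Gamma}{\pi a^2}.
\label{values}
\end{equation}
Inversion maps the disc \eqref{disc} onto the disc with diameter $[1/\Gamma_+,1/\Gamma_-]$. Each of these three values is therefore bounded on both sides by $\Gamma_\pm$.

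Consider slow diffusion first. Since $|{\rm Im}\,\Gamma|\le\Gamma_+/2$, for $p\Gamma_+<2b$ we have
\[
I(m)\le\frac{(1-p^2)\Gamma_+}{\pi(b-p\Gamma_+/2)^2}.
\]
Both values $I(m\pm b)$ are at least $(1-p)/[\pi(1+p)\Gamma_+]$. They exceed $I(m)$, and the line has at least two maxima, whenever
\begin{equation}
\Gamma_+<\frac b{1+3p/2}.
\label{resolved}
\end{equation}

For fast diffusion put $\epsilon=a^2/\Gamma_-$. The last term in the bracket of \eqref{G} has modulus at most $\epsilon$, so $I\le\epsilon/[\pi(|x-x_0|-\epsilon)^2]$ for $|x-x_0|>\epsilon$. Integration gives, for any $n>0$,
\begin{equation}
\int_{|x-x_0|>(n+1)\epsilon}I\,dx\le\frac2{\pi n}.
\label{merged}
\end{equation}
If $\Gamma_-\gg b$, the line collapses onto $x_0$, which for $p=0$ is the frequency \eqref{old}. Thus \eqref{old} gives the position of a single line because of spin diffusion. The stiffness of $\hat{\bf d}$ alone never produces such a line in a tilted field.

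The first two moments do not depend on diffusion. They exist because \eqref{I} decays as $x^{-4}$. From ${\cal D}1=0$ we get $f'(0)=-i\langle{\cal H}1\rangle$ and $f''(0)=-\|{\cal H}1\|^2$. Therefore
\begin{equation}
\int xI\,dx=m+bp,\qquad\int(x-m)^2I\,dx=b^2.
\end{equation}
The second relation contains no property of the spin texture. For $\mu=90^\circ$ it reads
\begin{equation}
q=\frac{\int x^2I\,dx}{\int xI\,dx}.
\end{equation}
One line shape then gives $q$, and the first moment gives $p$. By \eqref{values}, the height at $x_0$ gives a rate between $\Gamma_-$ and $\Gamma_+$. In practice the second moment must be corrected for inhomogeneous broadening and for the far wings caused by $\delta M$ and $\delta B$.

For sample~2 of \cite{Dm}, $|q|\Delta\omega_0/2\pi=499$~Hz with $q<0$. At $\mu=90^\circ$ the two components lie at $0$ and $-499$~Hz. By \eqref{resolved}, a single intrinsic maximum at $p=0$ requires
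\[
4\langle\nabla\Phi\cdot D\nabla\Phi\rangle\ge b\,\Delta\omega_0\approx1.6\times10^3~{\rm s}^{-1}.
\]
For the illustrative value $D=10^{-2}$~cm$^2$/s this means $\langle|\nabla\Phi|^2\rangle^{-1/2}\le50~\mu$m. A texture on the scale $\xi_D\sim10~\mu$m satisfies this easily, which is consistent with the success of \eqref{old}.

The theory can be tested by changing the field at a fixed texture. The physical rates $\Gamma_\pm\Delta\omega_0$ do not depend on $H$, while the splitting scales as $1/H$. The width of the merged line, defined through its height at $x_0$, therefore lies between two bounds proportional to $q^2\sin^4\mu/H^2$. The line must split if \eqref{resolved} is reached while $\omega_L\gg\Omega_A$ still holds.

\section{Pulsed NMR}

After a small pulse, and without diffusion, \eqref{doublet} gives
\begin{equation}
f(t)=e^{-imt}(\cos bt-ip\sin bt).
\end{equation}
For $p=0$ the phase advances at exactly the rate \eqref{old} up to the first node. The doublet appears only as a modulation of the amplitude. The frequency extrapolated to $t=0$, which was measured in \cite{Dm}, cannot distinguish a doublet from a single line.

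For arbitrary $\hat{\bf l}({\bf r})$ and $D$, Eq.~\eqref{key} gives this initial frequency exactly:
\begin{equation}
if'(0)=m+C,\qquad C\ge0.
\label{first}
\end{equation}
For a finite tipping angle $\beta$, averaging the local shift, Eq.~(5) of \cite{Dm}, gives $m\cos\beta+C(1+\cos\beta)/2$. This form was used phenomenologically in \cite{Volovik2008}.

At $\mu=0$ a uniaxial glass has $b=0$, so $C=\langle\delta B\,w\rangle$ and $|C|\le L/\ell$. The gradient energy of $\hat{\bf d}$ by itself therefore produces no shift, contrary to the suggestion in \cite{Dm}. Within the present model, a deviation of the mean frequency from \eqref{old} at $\mu=0$ measures the correlation between $\hat{\bf d}$ and the fluctuations of $\hat{\bf l}$. Its contribution is largest at small $\beta$, where the deviation was seen. If $q$ is calibrated on the OG-SN state, what is measured is the difference of $C$ between the two states.

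\section{Discussion}

The OG-SN and OG-SG shifts at small tipping angles are limits of one line shape, Eqs.~\eqref{G} and \eqref{disc}. It also covers partially ordered textures, textures on the scale of $\xi_D$, and any density of pinned vortices. The orbital glass fixes the two frequencies. The spin glass fixes their weights and the bounds on the exchange rate.

The derivation used only the fact that the dipole energy is quadratic in $\hat{\bf d}$. We may replace the dyad $\hat{\bf l}\hat{\bf l}$ by any real symmetric tensor $T({\bf r})$, with
\[
M=\tfrac12(T_{ii}+T_{jj})-T_{hh},\quad B=\tfrac12(T_{ii}-T_{jj})-iT_{ij},
\]
where no summation is implied. The results therefore hold for biaxial glasses, for the polar-distorted A phase, and for the polar phase.

The polar phase corresponds to $q=-1$ in \eqref{lines}. Its satellite is usually written as $x=\cos^2\mu-\lambda\sin^2\mu$. Equation~\eqref{doublet} gives $\lambda=1$ for any arrangement of half-quantum vortices, including the Aharonov-Bohm effect. This explains the numerical result for planar arrays in \cite{Zav}. It disagrees with the values $\lambda<1$ computed for finite solitons in \cite{Autti,Zav}.

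The disagreement can be checked directly. With $\alpha$ the angle of $\hat{\bf d}$ used in \cite{Zav}, the function $\sin\alpha$ solves the wave equation (46) there with the single-soliton eigenvalue, for every solution of the texture equation (45). It is bounded at the cores and changes sign together with $\hat{\bf d}$, as required. We have not examined those computations. Near a core the two radial solutions are $1$ and $\ln r$, so an inexact core condition has an effect that decays only logarithmically with the core size. The measured value $\lambda=0.93\pm0.07$ at $\mu=90^\circ$ \cite{Autti} is compatible with $\lambda=1$. The decrease seen at smaller $\mu$ needs another cause, such as spin diffusion or disorder of the strands.

Our results concern linear response in high fields, and we have not fitted any recorded spectra. The line shape after large tipping pulses remains open, as does the dependence of $q$ on the deformation of the aerogel.

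\end{document}
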